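\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hH}{\widehat H}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On regular normal forms and torsion in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how torsion interacts with regular normal forms, also known as rational cross-sections.
For every non-trivial finite group $C$ we construct a finitely generated group $G\geqslant C$ with solvable word problem such that $G$ has a regular normal form, but the amalgam $G*_CG$ has none and $C$ has no regular language of coset representatives in $G$.
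This answers two questions of Bodart.
The same groups show that Gromov's Markov property depends on the choice of the finite generating set.
Our examples are products of two free subgroups. They are obtained by iterated Dehn filling, with some of the relations coming from Ramanujan graphs.
\end{abstract}

\section{Introduction}

Let $R$ be a subset of a finitely generated group $G$.
A {\it regular normal form} for $R$ is a regular language, over a finite alphabet $X\subseteq G$, that is mapped bijectively onto $R$ by evaluation.
Automatic groups and polycyclic groups have regular normal forms, and Gilman \cite{Gilman} proved that the class of groups having one is closed under commensurability, extensions and free products.
Infinite torsion groups are not in this class, nor are recursively presented groups with unsolvable word problem.
Further groups outside it, such as $\Z\wr F_2$, were found by Bodart \cite{Bodart}.

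It is natural to expect that amalgams over finite subgroups behave like free products.
One implication is known: if $C$ is finite and $G_1*_CG_2$ has a regular normal form, then so do $G_1$ and $G_2$ (see \cite{GS} and \cite[Proposition 2.1]{Bodart}).
In \cite[Section 2]{Bodart}, Bodart raises the converse as an open problem and reduces it to a question about cosets. The two questions are the following.
\begin{enumerate}
\item[(A)] If $G_1$ and $G_2$ have regular normal forms and $C$ is a common finite subgroup, does $G_1*_CG_2$ have a regular normal form?
\item[(B)] If $G$ has a regular normal form and $C\leqslant G$ is finite, is there a regular language with exactly one word for each coset of $C$?
\end{enumerate}

A third problem concerns generating sets.
The group $G$ is {\it Markov with respect to $X$} if it has a regular normal form over $X$ that is closed under taking prefixes. Geometrically, this is a spanning tree of the Cayley graph described by a finite automaton.
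The notion is due to Gromov \cite[\S5.2]{Gromov} and was developed by Ghys and de la Harpe \cite{GH}. Hyperbolic groups are Markov with respect to all their finite symmetric generating sets.
A regular normal form can be rewritten over any finite generating set, but the rewriting destroys closure under prefixes (see \cite[Section 5]{CM}). As far as we know, the following has remained open.
\begin{enumerate}
\item[(C)] Is being Markov independent of the finite symmetric generating set?
\end{enumerate}

In this paper we answer all three questions negatively.
The obstruction is the same in each case, and it concerns the large-scale geometry of subsets of $G$.

\begin{defi}
Endow $G$ with a left-invariant word metric.
\begin{enumerate}
\item A set $S\subseteq G$ is {\it sparse} if there is no $r$ for which the $r$-neighbourhood of $S$ contains balls of arbitrarily large radius.\footnote{In the language of Ramsey theory, $S$ is not piecewise syndetic.}
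\item The group $G$ is {\it torsion-recurrent} if, for every $c\in G$ of infinite order and every $z\in G$ of finite order, all the sets $S\subseteq G$ satisfying $Sc\subseteq S$ and $S\cap Sz=\emptyset$ are sparse.
\end{enumerate}
\end{defi}

The inclusion $Sc\subseteq S$ is what a loop in an automaton provides, and this leads to the following.

\begin{prop}\label{prop:sparse}
Let $G$ be an infinite, finitely generated, torsion-recurrent group, and let $z\in G$ have finite order.
If $R\subseteq G$ has a regular normal form and $R\cap Rz=\emptyset$, then $R$ is sparse.
\end{prop}

We illustrate its use right away. An infinite group cannot be covered by finitely many right translates of sparse sets (Lemma \ref{lem:sparse}).
Suppose that $G$ is as in the proposition and that it is Markov with respect to a set $X$ of elements of finite order.
Fix a deterministic automaton for the normal form, and let $S_q$ be the set of elements whose normal form ends at the state $q$. These sets partition $G$.
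An edge labelled $x$ from $q$ to $q'$ gives $S_qx\subseteq S_{q'}$. Here $q'\neq q$, since otherwise all the powers of $x$ could be read at $q$ and normal forms would not be unique.
Hence $S_q\cap S_qx=\emptyset$, and $S_q$ is sparse.
But the finitely many sets $S_qx$ cover $G\setminus\{1\}$, which is a contradiction.

Similarly, if $R$ is a set of representatives for the left cosets of a finite subgroup $C\neq\{1\}$, then $G=RC$ and $R\cap Rz=\emptyset$ for $1\neq z\in C$. So $R$ has no regular normal form. Inversion takes care of right cosets, and we obtain the next statement.

\begin{cor}\label{cor:markov}
Let $G$ be infinite, finitely generated and torsion-recurrent.
Then $G$ is not Markov with respect to any finite set of elements of finite order.
Moreover, no set of left or right coset representatives of a non-trivial finite subgroup of $G$ has a regular normal form.
\end{cor}

Running the argument on both sides of an edge of a Bass--Serre tree gives an obstruction for amalgams.

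\begin{thm}\label{thm:amalgam}
Let $G_1$ and $G_2$ be infinite, finitely generated, torsion-recurrent groups with a common finite subgroup $C\neq\{1\}$.
Then $G_1*_CG_2$ has no regular normal form.
\end{thm}

The difficulty is to reconcile torsion-recurrence with the existence of a regular normal form.
Torsion groups are torsion-recurrent for trivial reasons, but the infinite ones have no such normal form.
On the other hand, if a torsion-recurrent group has an element of infinite order, then all its torsion dies in every finite quotient (take for $S$ the kernel).
Our main technical result provides the required groups.

\begin{thm}\label{thm:construction}
Let $H$ be a non-elementary hyperbolic group with no non-trivial finite normal subgroup, and let $D\subseteq H$ be finite.
There is an epimorphism $H\to G$, injective on $D$, such that:
\begin{enumerate}
\item $G=AB$, where $A$ and $B$ are free subgroups of rank two and $A\cap B=\{1\}$;
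\item $G$ is torsion-recurrent;
\item $G$ has solvable word problem.
\end{enumerate}
\end{thm}

By the first item, each element of $G$ is uniquely a reduced word in a basis of $A$ followed by a reduced word in a basis of $B$. Taking $H=C*\Z/3$ leads to our main theorem.

\begin{thm}\label{thm:main}
Every finite group $C\neq\{1\}$ embeds in a finitely generated group $G$ which has solvable word problem, has a regular normal form, and satisfies the following.
\begin{enumerate}
\item[(A)] The amalgam $G*_CG$ has no regular normal form.
\item[(B)] No regular language has exactly one word for each left coset of $C$ in $G$, and likewise for right cosets.
\item[(C)] There are finite symmetric generating sets $X$ and $Y$ of $G$ such that $G$ is Markov with respect to $Y$ but not with respect to $X$.
\end{enumerate}
For $C=\Z/2$ one can take $X=\{x,y,y^{-1}\}$ with $x^2=y^3=1$.
\end{thm}

These groups are not finitely presented, and we do not know the answer to any of the three questions for finitely presented groups.

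Let us comment on related work.
Cain and Maltcev \cite[Section 6]{CM} gave a monoid that has a regular normal form but no prefix-closed one. It contains right zeros, so it is far from being a group.
The construction closest to ours is that of Muranov \cite{Muranov}, who used small cancellation theory to impose a normal form $a_1^{k_1}\cdots a_n^{k_n}$ on a group, one element at a time.
We also impose the normal form one element at a time. We do so within the scheme of limits of hyperbolic groups due to Gromov and Ol'shanskii \cite{Gromov,Olsh} (see \cite{OsinSC} for the relative version), and each of our steps is a Dehn filling \cite{OsinFill,GM}.
The link between recurrence and colourings of Cayley graphs is classical (see \cite{Katz}). To obtain torsion-recurrence, we use fillings to insert the graphs of Lubotzky, Phillips and Sarnak \cite{LPS} into the group.

Section \ref{sec:basics} collects elementary facts on sparse sets and automata.
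Proposition \ref{prop:sparse} and Theorem \ref{thm:amalgam} are proved in Section \ref{sec:regular}.
Section \ref{sec:fillings}, which can be read independently of these two, contains the three kinds of filling that we need.
In Section \ref{sec:groups} we iterate them and prove Theorems \ref{thm:construction} and \ref{thm:main}.

\section{Notation and preliminary facts}\label{sec:basics}

\subsection{Sparse sets}

The $r$-neighbourhood of $S\subseteq G$ is $SF$, where $F$ is the ball of radius $r$ about the identity.
Thus $S$ is sparse if and only if for every finite $F\subseteq G$ there is a finite $E\subseteq G$ such that $SF$ contains no left translate of $E$.
The next lemma is standard.

\begin{lem}\label{lem:sparse}
In an infinite finitely generated group $G$, finite sets are sparse and $G$ is not. Subsets, right translates and finite unions of sparse sets are sparse.
\end{lem}
\begin{proof}
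Only the claim about unions needs an argument.
Let $S,S'$ be sparse and let $F$ be finite.
Choose a finite set $E$ with no left translate in $SF$, and a finite set $E'$ with no left translate in $S'FE^{-1}$.
Suppose that $gE'E\subseteq(S\cup S')F$.
For each $h\in gE'$ the set $hE$ is not contained in $SF$, so it meets $S'F$.
Hence $gE'\subseteq S'FE^{-1}$, a contradiction.
\end{proof}

\subsection{Automata}

We write $\ov w$ for the group element represented by a word $w$, and call it the {\it value} of $w$.
Let $\cL$ be a regular normal form for $R$.
Replacing each letter by a fixed word with the same value turns $\cL$ into a regular normal form for $R$ over any prescribed finite symmetric generating set.
Reversing words and inverting letters turns $\cL$ into a regular normal form for $R^{-1}$.

All our automata are finite and deterministic, with a partially defined transition function, and every state lies on a path from the initial state to an accepting state. Every non-empty regular language is accepted by such an automaton. If the language is closed under prefixes, then all the states are accepting.
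For a state $q$ of an automaton accepting $\cL$, put
\begin{align*}
S_q&=\{\ov w\mid w \text{ labels a path from the initial state to } q\},\\
R_q&=\{\ov w\mid w \text{ labels a path from } q \text{ to an accepting state}\}.
\end{align*}

\begin{lem}\label{lem:states}
The sets $S_q$ and $R_q$ have regular normal forms. The label of a non-empty closed path of the automaton represents an element of infinite order.
\end{lem}
\begin{proof}
Two words labelling paths between the same two states can be completed to words of $\cL$ by a common prefix and a common suffix. If they have the same value, they are therefore equal.
The same holds for two words leading from $q$ to accepting states. This gives the first claim.
If $w$ labels a non-empty closed path at $q$, then the words $w^n$, $n\geq0$, all label paths from $q$ to $q$, so their values are distinct.
\end{proof}

\section{Regular sets in torsion-recurrent groups}\label{sec:regular}

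Throughout this section $\Gamma=G_1*_CG_2$, where $G_1,G_2$ are finitely generated and $C$ is finite.
We allow $G_2=C=\{1\}$, in which case $\Gamma=G_1$.
All words are over a finite symmetric generating set $X\subseteq G_1\cup G_2$.
The edges of the Bass--Serre tree of $\Gamma$ are the cosets $\gamma C$, and $\gamma C$ joins the vertices $\gamma G_1$ and $\gamma G_2$.

\begin{lem}\label{lem:tree}
Let $\gamma_0=1,\gamma_1,\dots,\gamma_n$ be the values of the prefixes of a word.
\begin{enumerate}
\item If $n\geq2$, $\gamma_n\in G_1$, and $\gamma_i\notin G_1$ for $0<i<n$, then $\gamma_n\in C$.
\item If $\gamma_n\in gG_2$ with $g\in G_1$, then $\gamma_i\in gC$ for some $i$.
\end{enumerate}
\end{lem}
\begin{proof}
The edges $\gamma_{i-1}C$ and $\gamma_iC$ always have a common endpoint.
In case 1, the edges $\gamma_iC$ with $0<i<n$ form a subtree that avoids the vertex $G_1$. The edges $C$ and $\gamma_nC$ both join $G_1$ to this subtree, so they coincide.
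In case 2, the union of all the edges $\gamma_iC$ is a subtree containing the vertices $G_1$ and $gG_2$. It therefore contains the edge $gC$ between them.
\end{proof}

The following lemma is a variant of the argument in \cite[Proposition 2.1]{Bodart}.

\begin{lem}\label{lem:decomposition}
If $R\subseteq\Gamma$ has a regular normal form, then $R\cap G_1$ is the union of a finite set and finitely many sets $S$, each of which satisfies $Sc\subseteq S$ for some $c\in G_1$ of infinite order.
\end{lem}
\begin{proof}
Take an automaton with $N$ states for the normal form, and put $E=(X\cap G_1)\cup C$.
Let $w$ be an accepted word with $\ov w\in G_1$.
List by increasing length the prefixes $w_0,\dots,w_k$ of $w$ whose values lie in $G_1$, so that $w_0$ is empty and $w_k=w$.
By Lemma \ref{lem:tree}, $\ov w_{i-1}^{\,-1}\ov w_i\in E$ for all $i$.
If $k<N$, then $\ov w$ belongs to the finite set $E^N$.

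Otherwise there are $k-N\leq i<j\leq k$ such that $w_i$ and $w_j$ end at the same state $q$.
Put $d=\ov w_i^{\,-1}\ov w_j$, $u=\ov w_j^{\,-1}\ov w$ and $S=(S_q\cap G_1)u$.
Then $\ov w\in S\subseteq R\cap G_1$.
The element $d\in G_1$ has infinite order by Lemma \ref{lem:states}, and $S_qd\subseteq S_q$. So $Sc\subseteq S$ for $c=u^{-1}du$.
As $u\in E^N$, only finitely many sets $S$ arise.
\end{proof}

Proposition \ref{prop:sparse} is the case $\Gamma=G_1$ of the next statement.

\begin{prop}\label{prop:trace}
Suppose that $G_1$ is infinite and torsion-recurrent. Let $R\subseteq\Gamma$ have a regular normal form and put $U=R\cap G_1$.
If $U\cap Uz=\emptyset$ for some $z\in G_1$ of finite order, then $U$ is sparse in $G_1$.
\end{prop}
\begin{proof}
Each set $S$ given by Lemma \ref{lem:decomposition} satisfies $S\cap Sz=\emptyset$, so it is sparse. Now apply Lemma \ref{lem:sparse}.
\end{proof}

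\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
Suppose that some automaton accepts a regular normal form for $\Gamma$. Fix $z\in C\setminus\{1\}$, and for each state $q$ put
$$U_q=S_q\cap G_1,\qquad V_q=R_q^{-1}\cap G_2 .$$

We claim that $U_q\cap U_qz=\emptyset$ or $V_q\cap V_qz=\emptyset$.
If not, there are $g,h$ with $g,gz\in S_q$ and $h^{-1},z^{-1}h^{-1}\in R_q$.
Choose words $u,u'$ leading from the initial state to $q$ with values $g,gz$, and words $v,v'$ leading from $q$ to accepting states with values $h^{-1},z^{-1}h^{-1}$.
The words $uv$ and $u'v'$ are accepted and have the same value, so they are equal.
Since $z\neq1$, one of $u,u'$ is a proper prefix of the other.
This produces a non-empty closed path at $q$ with value $z^{\pm1}$, contrary to Lemma \ref{lem:states}.

By the claim and Proposition \ref{prop:trace}, applied to each factor, for every state $q$ either $U_q$ is sparse in $G_1$ or $V_q$ is sparse in $G_2$.
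Let $U$ be the union of those $U_q$ that are sparse, and let $V$ be the union of those $V_q$ that are sparse.
By Lemma \ref{lem:sparse} we can choose $g\in G_1\setminus UC$ and $h\in G_2\setminus VC$.

By Lemma \ref{lem:tree}, the normal form of $gh^{-1}$ has a prefix with value $gy$ for some $y\in C$.
Let $q$ be the state at which this prefix ends.
The rest of the word has value $y^{-1}h^{-1}$, so $gy\in U_q$ and $hy\in V_q$.
As $gy\notin U$ and $hy\notin V$, neither $U_q$ nor $V_q$ is sparse. This is a contradiction.
\end{proof}

\section{Dehn fillings of hyperbolic groups}\label{sec:fillings}

In this section we carry out the individual steps of the construction.
In the two main steps we enlarge a hyperbolic group by new letters, check malnormality on a Bass--Serre tree, and then remove the new letters by a filling.

\subsection{Admissible triples}

A family $\{P_1,\dots,P_n\}$ of subgroups of $H$ is {\it almost malnormal} if $P_i\cap hP_jh^{-1}$ is finite unless $i=j$ and $h\in P_i$.
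When the $P_i$ are torsion-free, these finite intersections are trivial.
The {\it relative length} on $H$ is the word length with respect to the union of the $P_i$ and a finite generating set.
We use relative hyperbolicity through the following known results.

\begin{thm}\label{thm:tools}
Let $H$ be a finitely generated group and $\cP$ a finite family of subgroups.
\begin{enumerate}
\item \cite[Theorem 7.11]{Bowditch}, \cite{OsinMem}. If $H$ is hyperbolic, then it is hyperbolic relative to $\cP$ if and only if $\cP$ is almost malnormal and consists of quasiconvex subgroups.
\end{enumerate}
In the remaining items, assume that $H$ is hyperbolic relative to $\cP$.
\begin{enumerate}\setcounter{enumi}{1}
\item \cite[Corollary 2.41]{OsinMem}. If the members of $\cP$ are hyperbolic, then so is $H$.
\item \cite[Theorem 1.5]{OsinElem}. Let $Q\leqslant H$ be finitely generated and almost malnormal, and suppose that its word length is bounded by an affine function of the relative length. Then $H$ is hyperbolic relative to $\cP\cup\{Q\}$.
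\item \cite[Corollary 1.7]{OsinElem}. An element of infinite order that is not conjugate into a member of $\cP$ lies in a virtually cyclic subgroup $Q$ such that $H$ is hyperbolic relative to $\cP\cup\{Q\}$.
\item \cite[Theorem 0.1(2)]{Dahmani}. If $P\in\cP$ is a subgroup of a finitely generated group $\widehat P$, then $H*_P\widehat P$ is hyperbolic relative to $(\cP\setminus\{P\})\cup\{\widehat P\}$.
\end{enumerate}
\end{thm}

\begin{thm}[{Dehn filling, \cite[Theorem 1.1]{OsinFill}}]\label{thm:filling}
Let $H$ be hyperbolic relative to $\{P_1,\dots,P_n\}$ and let $D\subseteq H$ be finite.
There is a finite set $\Omega\subseteq H\setminus\{1\}$ with the following property.
Let $N_i\trianglelefteq P_i$ be disjoint from $\Omega$, and let $H'$ be the quotient of $H$ by the normal closure of $\bigcup N_i$.
Then each $P_i/N_i$ embeds naturally in $H'$, the group $H'$ is hyperbolic relative to these subgroups, and $H\to H'$ is injective on $D$.
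\end{thm}

\begin{defi}
A triple $(H,A,B)$ is {\it admissible} if $H$ is a hyperbolic group, $A$ and $B$ are free subgroups of rank two, and $H$ is hyperbolic relative to $\{A,B\}$.
An {\it admissible quotient} is an epimorphism $H\to H'$, injective on $A$ and on $B$, for which $(H',A,B)$ is admissible.
We say that a statement {\it can be forced} if, for every finite $D\subseteq H$, it holds in some admissible quotient that is injective on $D$.
\end{defi}

We denote elements and their images in quotients by the same letters.
Note that if $H'$ is hyperbolic relative to two free subgroups $A,B$ of rank two, possibly together with a finite subgroup, then $(H',A,B)$ is admissible by items 1 and 2 of Theorem \ref{thm:tools}.
For the rest of the section we fix an admissible triple $(H,A,B)$.

\begin{prop}\label{prop:torsion}
For every $g\in H$, it can be forced that $g$ has finite order or is conjugate into $A$ or $B$.
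\end{prop}
\begin{proof}
If this fails in $H$, then $H$ is hyperbolic relative to $\{A,B,Q\}$ for some virtually cyclic subgroup $Q\ni g$.
As $Q$ is residually finite, we can apply Theorem \ref{thm:filling} to a finite index normal subgroup of $Q$ and the trivial subgroups of $A$ and $B$.
\end{proof}

The retractions used to remove new letters come from a familiar property of free groups.

\begin{lem}\label{lem:retraction}
\begin{enumerate}
\item For every finite $\Omega\subseteq(A*\gen t)\setminus\{1\}$ there is a retraction $A*\gen t\to A$ whose kernel misses $\Omega$.
\item Let $K$ be the centralizer in $A$ of an element $c\in A\setminus\{1\}$, and let $\hA=A*_K(K\times\Z^r)$. For every finite $\Omega\subseteq\hA\setminus\{1\}$ there is a retraction $\hA\to A$ whose kernel misses $\Omega$ and which sends each standard generator of $\Z^r$ to a positive power of $c$.
\end{enumerate}
\end{lem}
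\begin{proof}
We use Baumslag's lemma \cite{Baumslag}: in a free group, if $u\neq1$, $k\geq1$, and none of $a_1,\dots,a_{k-1}$ commutes with $u$, then $a_0u^{n_1}a_1\cdots u^{n_k}a_k\neq1$ whenever all the $|n_i|$ are large enough.
Elements of $\Omega\cap A$ survive under any retraction, so we ignore them.

For 1, write the elements of $\Omega$ as $a_0t^{m_1}a_1\cdots t^{m_k}a_k$ with all $m_i\neq0$ and $a_1,\dots,a_{k-1}\neq1$.
Since $A$ is not a finite union of cyclic subgroups, some $u\neq1$ commutes with none of these inner coefficients. Send $t$ to a large power of $u$.

For 2, write the elements of $\Omega$ as $a_0v_1a_1\cdots v_ka_k$ with $v_i\in\Z^r\setminus\{0\}$ and $a_1,\dots,a_{k-1}\notin K$.
Choose a homomorphism $\nu\colon\Z^r\to\Z$ that is positive on the standard generators and non-zero on all the $v_i$ that occur. Send $v\in\Z^r$ to $c^{n\nu(v)}$, with $n$ large.
\end{proof}

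\subsection{Factorizing an element}

\begin{prop}\label{prop:factor}
For every $g\in H$, it can be forced that $g\in AB$.
\end{prop}
\begin{proof}
We may assume that $g\notin AB$. Put
$$\hH=H*\gen t,\qquad u=g^{-1}t,\qquad \hA=\gen{A,t},\qquad \hB=\gen{B,u}.$$
We also have $\hH=H*\gen u$, so $\hA=A*\gen t$ and $\hB=B*\gen u$, with $\hA\cap H=A$ and $\hB\cap H=B$.
The group $\hH$ is hyperbolic. Since $A$ and $B$ are undistorted in $H$, normal forms in free products show that $\hA$ and $\hB$ are undistorted, hence quasiconvex, in $\hH$.
We will show that $\{\hA,\hB\}$ is almost malnormal.

\paragraph{Two subtrees.}
Consider the Bass--Serre tree of $\hH$, viewed as an HNN extension of $H$ over the trivial group.
For each $\gamma\in\hH$ it has an edge $\varepsilon(\gamma)$ going from $\gamma H$ to $\gamma tH$. The action on edges is free and preserves their orientation. Let $o$ be the vertex $H$.
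The edges $\varepsilon(1)$ and $\varepsilon(g^{-1})$ go from $o$ to $to$ and to $uo$ respectively. Therefore
$$T_{\hA}=\hA\,\varepsilon(1)\qquad\text{and}\qquad T_{\hB}=\hB\,\varepsilon(g^{-1})$$
are subtrees, with vertex sets $\hA o$ and $\hB o$.
Their translates through $o$ are the trees $hT_{\hA}$ and $h'T_{\hB}$ with $h,h'\in H$. The edges of these at $o$ are as follows, where $a\in A$ and $b\in B$:
$$
\begin{array}{c|cc}
 &\text{leaving } o&\text{entering } o\\ \hline
hT_{\hA}&\varepsilon(ha)&\varepsilon(hat^{-1})\\
h'T_{\hB}&\varepsilon(h'bg^{-1})&\varepsilon(h'bt^{-1})
\end{array}
$$

We claim that a translate of $T_{\hA}$ and a translate of $T_{\hB}$ share at most one edge.
Otherwise they share two adjacent edges, and after translating we may assume that these meet at $o$. There are three cases, in which $a_i\in A$ and $b_i\in B$.
\begin{itemize}
\item Both edges leave $o$. Then $ha_i=h'b_ig^{-1}$ for $i=1,2$, so $1\neq a_1^{-1}a_2\in A\cap gBg^{-1}$.
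\item Both edges enter $o$. Then $ha_i=h'b_i$ for $i=1,2$, so $1\neq a_1^{-1}a_2\in A\cap B$.
\item One edge leaves and the other enters. Then $ha_1=h'b_1g^{-1}$ and $ha_2=h'b_2$, so $g=a_1^{-1}a_2b_2^{-1}b_1\in AB$.
\end{itemize}
The first two cases contradict the malnormality of $\{A,B\}$, and the third contradicts our assumption on $g$.

\paragraph{Malnormality.}
Let $P,P'\in\{\hA,\hB\}$ and $\gamma,\gamma'\in\hH$, where $P\neq P'$ or $\gamma P\neq\gamma'P'$.
The group $J=\gamma P\gamma^{-1}\cap\gamma'P'\gamma'^{-1}$ preserves $\gamma T_P$ and $\gamma'T_{P'}$.
These trees share at most one edge. Indeed, if $P\neq P'$ this is the claim, and if $P=P'$ their edges are indexed by disjoint cosets.

If the trees are disjoint, then $J$ fixes the segment joining them. If they share an edge, then $J$ fixes it. In both cases $J=\{1\}$.
In the remaining case they meet in a single vertex. After conjugating we may take this vertex to be $o$, and $\gamma,\gamma'\in H$.
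Then $J\leqslant\gamma(P\cap H)\gamma^{-1}\cap\gamma'(P'\cap H)\gamma'^{-1}$, which is trivial by the malnormality of $\{A,B\}$.

\paragraph{The filling.}
By Theorem \ref{thm:tools}, $\hH$ is hyperbolic relative to $\{\hA,\hB\}$.
Given a finite $D\subseteq H$, let $\Omega$ be as in Theorem \ref{thm:filling}.
Lemma \ref{lem:retraction} provides retractions $\hA\to A$ and $\hB\to B$ whose kernels miss $\Omega$, say $t\mapsto a$ and $u\mapsto b$.
Let $H'$ be the filling of $\hH$ along these kernels.
As $t=a$ in $H'$, the map $H\to H'$ is onto, so it is an admissible quotient, and it is injective on $D$. Finally, $g=tu^{-1}=ab^{-1}$ in $H'$.
\end{proof}

\subsection{Creating recurrence}

Torsion-recurrence will be certified by finite configurations of the following kind.

\begin{defi}
Let $c,s$ be elements of a group and let $F$ be a finite non-empty subset.
A finite subset $\Lambda$ is a {\it witness for $(c,s,F)$} if for every map $\chi\colon\Lambda\to F$ there are $\lambda,\lambda'\in\Lambda$, $f\in F$ and $i,j\geq0$ such that
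\begin{equation}\label{eq:witness}
\chi(\lambda)=\chi(\lambda')=f\qquad\text{and}\qquad\lambda'=\lambda\,f^{-1}c^{i}sc^{-j}f .
\end{equation}
\end{defi}

The image of a witness under a homomorphism is again a witness, since maps $\chi$ can be lifted.

\begin{lem}\label{lem:witness}
Let $\Lambda$ be a witness for $(c,s,F)$ and suppose that $Sc\subseteq S$. If $SF$ contains a left translate of $\Lambda$, then $S\cap Ss\neq\emptyset$.
\end{lem}
\begin{proof}
Suppose that $g\Lambda\subseteq SF$. Choose $\chi\colon\Lambda\to F$ with $g\lambda\chi(\lambda)^{-1}\in S$ for all $\lambda$.
Then \eqref{eq:witness} gives $(g\lambda'f^{-1})c^j=(g\lambda f^{-1})c^is$. The left side lies in $S$ and the right side lies in $Ss$.
\end{proof}

Our witnesses will be finite subgroups, which are supplied by the next lemma. It is essential that $m$ does not depend on $\Omega$.

\begin{lem}\label{lem:LPS}
For every finite non-empty set $F$ there is $m\geq1$ with the following property.
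Let $\Phi$ be the free group on $\{d_{f,k}\mid f\in F,\ 1\leq k\leq m\}$, and let $\Omega\subseteq\Phi\setminus\{1\}$ be finite.
Then $\Phi$ has a finite quotient $\Lambda$, in which every element of $\Omega$ is non-trivial, such that for every $\chi\colon\Lambda\to F$ there are $\lambda$, $f$ and $k$ with $\chi(\lambda)=\chi(\lambda d_{f,k})=f$.
\end{lem}
\begin{proof}
Choose a prime $p\equiv1\pmod 4$ with $2\sqrt p/(p+1)<1/|F|$, and put $m=(p+1)/2$.
By \cite{LPS}, for every large prime $\ell\equiv1\pmod{4p}$ there is an epimorphism from the free group of rank $m$ onto $L=\mathrm{PSL}_2(\mathbb F_\ell)$ with two properties.
Its kernel has no non-trivial element of length less than $2\log_p\ell$, and all the eigenvalues of the resulting $(p+1)$-regular Cayley graph are at least $-2\sqrt p$.
Suppose that a set of $\alpha|L|>0$ vertices spans no edge. Evaluating the adjacency form on its indicator function gives $0\geq(p+1)\alpha^2-2\sqrt p\,\alpha$, so $\alpha<1/|F|$.

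Write $\Phi$ as the free product of the groups $\Phi_f=\gen{d_{f,1},\dots,d_{f,m}}$, and map each $\Phi_f$ as above onto its own copy $L_f$ of $L$.
This defines an epimorphism from $\Phi$ onto the free product $W$ of the $L_f$.
For large $\ell$, no syllable of an element of $\Omega$ is killed, so no element of $\Omega$ is killed.
Since $W$ is residually finite, it has a finite quotient $\Lambda$ in which all the $L_f$ embed and the elements of $\Omega$ remain non-trivial.

Given $\chi$, some $f$ satisfies $|\chi^{-1}(f)|\geq|\Lambda|/|F|$.
Then $\chi^{-1}(f)$ occupies a proportion at least $1/|F|$ of some left coset of $L_f$.
The edges $\{\lambda,\lambda d_{f,k}\}$ make this coset a copy of the Cayley graph above, so one of them has both ends in $\chi^{-1}(f)$.
\end{proof}

\begin{prop}\label{prop:recurrence}
Let $c\in A\setminus\{1\}$ and $s\in H\setminus A$, and let $F\subseteq H$ be finite and non-empty.
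It can be forced that $(c,s,F)$ has a witness. The same holds with $B$ in place of $A$.
\end{prop}
\begin{proof}
Take $m$ from Lemma \ref{lem:LPS} and let $\cE=F\times\{1,\dots,m\}\times\{\pm1\}$.
For $e=(f,k,\eta)\in\cE$ write $\bar e=(f,k,-\eta)$, $f_e=f$ and $s_e=s^\eta$.
Let $\Z^{\cE}$ be the free abelian group with basis $\{t_e\}_{e\in\cE}$, let $K$ be the centralizer of $c$ in $A$, and put
$$\hA=A*_K(K\times\Z^{\cE}),\qquad \hH=H*_A\hA .$$
By Theorem \ref{thm:tools}, $\hH$ is hyperbolic relative to $\{\hA,B\}$. Define
$$d_e=f_e^{-1}\,t_e\,s_e\,t_{\bar e}^{-1}\,f_e,\qquad \Phi=\gen{d_e\mid e\in\cE}.$$
Note that $d_{\bar e}=d_e^{-1}$. We will show that $\Phi$ is free on the elements $d_{f,k}=d_{(f,k,1)}$ and that it can be added to the peripheral family.

\paragraph{Segments and heights.}
Let $T$ be the Bass--Serre tree of $H*_A\hA$ and let $o$ be the vertex $H$.
There is a homomorphism $\pi\colon\hH\to\Z^{\cE}$ that kills $H$ and is the identity on $\Z^{\cE}$.
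We call $\pi(\gamma)$ the {\it height} of the vertex $\gamma o$, and we write heights additively.
Differences of heights are invariant under $\hH$.

With $f=f_e$, the vertices
$$o,\qquad f^{-1}\hA,\qquad \mu_e:=f^{-1}t_eH,\qquad f^{-1}t_es_e\hA,\qquad d_eo$$
form a path $\sigma_e$ of length four. It is a geodesic, because $t_e$, $s_e$ and $t_{\bar e}$ lie outside $A$.
Its reverse is $d_e\sigma_{\bar e}$, and its midpoint $\mu_e$ has height $t_e$.
In particular the vertices $\mu_e$ are distinct, so for $e\neq e'$ the segments $\sigma_e$ and $\sigma_{e'}$ share at most their first edge.

The two middle edges of $\sigma_e$ are $f^{-1}t_eA$ and $f^{-1}t_es_eA$.
The subgroup fixing both of them is conjugate to $A\cap s_eAs_e^{-1}$. This is trivial, because $A$ is malnormal in $H$ and $s\notin A$.

\paragraph{$\Phi$ is free and undistorted.}
Consider a finite or bi-infinite sequence in $\Phi$ with $\phi_i=\phi_{i-1}d_{e_i}$ and $e_{i+1}\neq\bar e_i$, and concatenate the segments $\phi_{i-1}\sigma_{e_i}$.
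The two segments meeting at $\phi_io$ are $\phi_i\sigma_{\bar e_i}$ and $\phi_i\sigma_{e_{i+1}}$, so they overlap in at most one edge.
Deleting these overlaps leaves a geodesic, which contains the two middle edges of every segment. We call it the {\it track} of the sequence.

It follows that a reduced word of length $n$ in the $d_{f,k}$ moves $o$ a distance at least $2n$. So $\Phi$ is free on these elements.
Each element of $H\cup\hA$ moves $o$ a distance at most $2$, and we may define the relative length using a finite generating set contained in $H\cup\hA$.
Hence the word length of an element of $\Phi$ is at most its relative length in $\hH$.

\paragraph{$\Phi$ is malnormal.}
Along a bi-infinite track, the vertices in the orbit of $o$ are the midpoints $\phi_{i-1}\mu_{e_i}=\phi_i\mu_{\bar e_i}$, together with those $\phi_io$ that were not deleted.
Define the {\it increment} at such a vertex to be its height minus the height of the preceding one.
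At $\phi_io$ the increment is $-t_{\bar e_i}$.
At $\phi_{i-1}\mu_{e_i}$ it is either $t_{e_i}$ or $t_{e_i}-t_{\bar e_{i-1}}$, where $e_i\neq\bar e_{i-1}$.
Thus the midpoints are exactly the vertices whose increment has a positive coordinate, and this coordinate tells us the letter $e_i$.

Every $\phi\in\Phi\setminus\{1\}$ has an axis in the Cayley tree of $\Phi$. It acts on the corresponding track as a translation, so this track is the oriented axis of $\phi$ in $T$.

Suppose now that $\gamma\phi\gamma^{-1}=\phi'$ with $\gamma\in\hH$ and $\phi,\phi'\in\Phi\setminus\{1\}$.
Then $\gamma$ maps the oriented axis of $\phi$ to that of $\phi'$, preserving increments.
Let $\psi\sigma_e$, with $\psi\in\Phi$, be one of the segments defining the first track.
By the description of increments, $\gamma$ maps its midpoint to the midpoint of a segment $\psi'\sigma_e$ of the second track, with $\psi'\in\Phi$ and the same letter $e$.
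Hence $\psi'^{-1}\gamma\psi$ fixes both middle edges of $\sigma_e$, and so $\gamma=\psi'\psi^{-1}\in\Phi$.

\paragraph{The filling.}
By item 3 of Theorem \ref{thm:tools}, $\hH$ is hyperbolic relative to $\{\hA,B,\Phi\}$.
Given a finite $D\subseteq H$, let $\Omega$ be as in Theorem \ref{thm:filling}.
Lemma \ref{lem:retraction} gives a retraction $\hA\to A$ with $t_e\mapsto c^{n_e}$, $n_e>0$, and Lemma \ref{lem:LPS} gives a finite quotient $\Phi\to\Lambda$, both with kernels missing $\Omega$.
Fill $\hH$ along these two kernels and the trivial subgroup of $B$.
The resulting group $H'$ is hyperbolic relative to $\{A,B,\Lambda\}$, and $H\to H'$ is onto. So it is an admissible quotient, injective on $D$.
In $H'$ we have
$$d_{f,k}=f^{-1}c^{n_e}sc^{-n_{\bar e}}f,\qquad\text{where } e=(f,k,1).$$
The conclusion of Lemma \ref{lem:LPS} now says that the subgroup $\Lambda\leqslant H'$ is a witness for $(c,s,F)$.
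\end{proof}

\section{A family of torsion-recurrent groups}\label{sec:groups}

We now iterate the three kinds of filling and pass to the limit.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
By \cite[Theorem 2.24]{DGO}, $H$ contains a hyperbolically embedded free subgroup of rank four. Such a subgroup is almost malnormal and undistorted \cite[Chapter 4]{DGO}.
Write it as $A*B$, with both factors of rank two.
Then $A$ and $B$ are quasiconvex in $H$ and form an almost malnormal family, so $(H,A,B)$ is admissible.
Fix a finite presentation of $H$, and fix words representing the elements of $D$ and bases of $A$ and $B$.

\paragraph{The requirements.}
Consider the following statements about a quotient of $H$.
\begin{enumerate}
\item[(I)] For a word $g$: the element $g$ lies in $AB$.
\item[(II)] For a word $g$: the element $g$ has finite order or is conjugate into $A$ or $B$.
\item[(III)] For $P\in\{A,B\}$, a non-empty reduced word $c$ in the basis of $P$, a word $s$ and a finite non-empty set of words $F$: either $s\in P$, or $(c,s,F)$ has a witness.
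\end{enumerate}
Each of them, once true, remains true in all further quotients.
Enumerate them effectively in a single sequence.
By Propositions \ref{prop:factor}, \ref{prop:torsion} and \ref{prop:recurrence}, there are admissible quotients
$$H=H_0\to H_1\to H_2\to\cdots$$
such that $D$ embeds in every $H_n$ and the $n$-th requirement holds in $H_n$. Moreover, any finite initial part of such a sequence can be continued.
Let $G$ be the direct limit.

\paragraph{The factorization.}
An equality that holds in $G$ already holds in some $H_n$.
Hence $D$, $A$ and $B$ embed in $G$, and $A\cap B=\{1\}$ in $G$.
The requirements (I) give $G=AB$.

\paragraph{Torsion-recurrence.}
Let $c\in G$ have infinite order, let $z\in G$ have finite order, and suppose that $Sc\subseteq S$ and $S\cap Sz=\emptyset$.
If $z=1$ then $S$ is empty, so assume that $z\neq1$.
By Lemma \ref{lem:sparse} we may replace $(S,c,z)$ with $(Sh,h^{-1}ch,h^{-1}zh)$ for any $h\in G$. By (II) we may therefore assume that $c\in P$ for some $P\in\{A,B\}$.
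As $P$ is torsion-free, $z\notin P$.
So by (III), for every finite non-empty $F\subseteq G$ the triple $(c,z,F)$ has a witness $\Lambda$.
By Lemma \ref{lem:witness}, $SF$ contains no left translate of $\Lambda$. Thus $S$ is sparse.

\paragraph{The word problem.}
We show that the sequence $(H_n)$ can be chosen computably.
Given a finite presentation of $H_{n-1}$, consider all the groups $H'$ obtained by adding finitely many relators. Run the following tests on all of them in parallel.
\begin{itemize}
\item Run Papasoglu's algorithm \cite{Papasoglu}. It stops if and only if $H'$ is hyperbolic, and in that case it provides a solution to the word problem. Use this to check that $D$ embeds in $H'$.
\item Run the algorithm of Dahmani and Guirardel \cite[Corollary 3.5]{DG}. Given a finite presentation, a solution to the word problem and finitely many finitely generated subgroups, it stops if and only if the group is hyperbolic relative to them, and it then outputs finite presentations of the subgroups. We apply it to the images of $A$ and $B$.
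\item Search for Tietze transformations showing that these two images are free of rank two. Since free groups of finite rank are Hopfian, the search succeeds exactly when $A$ and $B$ embed in $H'$.
\item Search for finitely many equalities in $H'$ that establish the $n$-th requirement. Such equalities exist exactly when the requirement holds. For (III), this is because a finite set $\Lambda$ admits only finitely many maps to $F$.
\end{itemize}
The groups passing all the tests are precisely the valid choices for $H_n$, and we know that there is at least one. Let $H_n$ be the first that is found.

With these choices $G$ is recursively presented.
Given a word $w$, enumerate the relations of $G$ until an equality $w=ab$ appears, with $a$ and $b$ reduced words in the bases of $A$ and $B$.
This happens because $G=AB$, and $w=1$ in $G$ if and only if both $a$ and $b$ are empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
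The group $H=C*\gen{y\mid y^3}$ is non-elementary hyperbolic and has no non-trivial finite normal subgroup.
Apply Theorem \ref{thm:construction} with $D=C\cup\gen y$.
We obtain an infinite torsion-recurrent group $G=AB$ that contains $C$ and has solvable word problem.

Let $Y$ consist of bases of $A$ and $B$ together with their inverses.
The words $ab$, where $a$ and $b$ are reduced words in the respective bases, form a regular language that is closed under prefixes and is mapped bijectively onto $G$.
So $G$ is Markov with respect to $Y$, and in particular it has a regular normal form.

The symmetric generating set $X=(C\setminus\{1\})\cup\{y,y^{-1}\}$ consists of elements of finite order.
Statements (B) and (C) now follow from Corollary \ref{cor:markov}, and (A) follows from Theorem \ref{thm:amalgam}.
\end{proof}

\begin{rem}
Question (A) has a negative answer even when one of the factors is finite.
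Indeed, $G*_C(C\times\Z/2)$ contains $G*_CG$ with index two, and regular normal forms pass to subgroups of finite index \cite{Gilman}.
\end{rem}

\begin{rem}
The group $G$ just constructed is not finitely presented. Otherwise it would coincide with one of the hyperbolic groups $H_n$, and it would be Markov with respect to $X$.
\end{rem}

\end{document}
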